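\documentclass[12pt,a4paper,fleqn]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Renormings with uniform property (S)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every separable Banach space, every subspace of $\ell_\infty$ and every Banach space with a fundamental biorthogonal system has an equivalent norm with uniform property~$(S)$. In the first and last cases the new norm can be taken $(1+\eps)$-equivalent to the given one, with
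\[
 U(d;a)\ge \eps\, d\,e^{-C/a}\qquad(0<d<2,\ 0<a\le1),
\]
where $C$ is an absolute constant. This rate is optimal: every equivalent norm on $c_0$ satisfies $U(d;a)\le d\,e^{-c/a}$ for some $c>0$ and all small $a$ and $d$. On the other hand, there is a Banach space with no equivalent norm having even property~$(S)$, provided that $\clubsuit$ holds, or $0^\sharp$ does not exist, or there is a subtle cardinal. These results extend the renorming theorem of Johnson and Kania for $\ell_1(\Gamma)$, answer their question about $c_0$, and show that their general renorming problem has no positive solution in ZFC.
\end{abstract}
\maketitle

\section{Introduction}

Steinhaus noticed that a disc in the plane can be made to contain any prescribed number of lattice points \cite[Problem~24]{Steinhaus}. Zwole\'nski \cite{Zwolenski} found a version of this fact for Hilbert spaces, and Kania and Kochanek \cite{KK} determined the Banach spaces to which his theorem extends. These are the spaces with \emph{property}~$(S)$: if $x\ne y$ are unit vectors, then $\|x+z\|\ne\|y+z\|$ for some $z$ of arbitrarily small norm. Strictly convex spaces have property~$(S)$, so every separable space acquires it after renorming. Johnson and Kania \cite{JK} recently introduced a quantitative form of the property.

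\begin{definition}
For a norm $N$ on a space $X$, $0<d<2$ and $a>0$, put
\begin{align*}
 U_N(x,y;a)&=\sup_{N(z)\le a}|N(x+z)-N(y+z)|,\\
 U_N(d;a)&=\inf\{U_N(x,y;a): N(x)=N(y)=1,\ N(x-y)\ge d\}.
\end{align*}
The norm has \emph{uniform property}~$(S)$ if $U_N(d;a)>0$ for all such $d$ and $a$.
\end{definition}

Uniformly convex spaces, atomless Bochner $L_p$-spaces, Gurari\u{\i} spaces and complex von Neumann preduals all have uniform property~$(S)$ \cite{JK}. In particular, every Banach space embeds into a space with this property. The property does not pass to subspaces, however, so this says nothing about renorming the space itself. Theorem~D of \cite{JK} provides a renorming of $\ell_1(\Gamma)$ with $U(d;a)\ge2^{-56}\min\{a,d,1\}^9$. The first two open problems of that paper ask whether $c_0$, and whether every Banach space, can be renormed to have uniform property~$(S)$. The question whether some space has no renorming with property~$(S)$ is raised there too.

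Our first result is a general renorming theorem. Recall that a biorthogonal system $(y_\gamma,y_\gamma^*)_{\gamma\in\Gamma}$ in $Y$ is \emph{fundamental} if the vectors $y_\gamma$ span a dense subspace of $Y$.

\begin{mainth}\label{ThA}
Let $X$ be an infinite-dimensional Banach space, let $0<\eps<1$ and $0<\lambda\le1$, and let $(g_\gamma)_{\gamma\in\Gamma}$ be a family in $B_{X^*}$ such that
\begin{equation}\label{eq:norming}
 \sup_{\gamma\in\Gamma}|g_\gamma(x)|\ge\lambda\|x\|\qquad(x\in X).
\end{equation}
\begin{enumerate}
\item Suppose that $\Gamma$ is countable, or that some quotient of $X$ has a fundamental biorthogonal system indexed by $\Gamma$. Then there is a norm $N$ on $X$ with $\|\cdot\|\le N\le(1+\eps)\|\cdot\|$ and
\[
 U_N(d;a)\ge\eps\lambda^2\,d\,e^{-C/a}\qquad(0<d<2,\ 0<a\le1),
\]
where $C$ is an absolute constant.
\item If $\ell_2(\Gamma)$ is a quotient of $X$, then there are a norm $N$ with $\|\cdot\|\le N\le(1+\eps)\|\cdot\|$ and a constant $c>0$ such that $U_N(d;a)\ge c\,d\,a^7$ in the same range.
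\end{enumerate}
\end{mainth}

As $U_N(d;a)$ is non-decreasing in $a$, these norms have uniform property~$(S)$.

\begin{corollary}\label{cor:classes}
The following spaces have equivalent norms with uniform property~$(S)$:
\begin{enumerate}
\item all separable spaces, including $c_0$, and all closed subspaces of $\ell_\infty$;
\item all spaces with a fundamental biorthogonal system, including all weakly compactly generated spaces;
\item all spaces that contain $\ell_1(\Gamma)$ and embed into $\ell_\infty(\Gamma)$ for some infinite set $\Gamma$, for example $\ell_1(\Gamma)$, $C[0,1]$, $\ell_\infty(\Gamma)$ and $\ell_\infty/c_0$. Here one can have $U_N(d;a)\ge c\,d\,a^7$ for $a\le1$.
\end{enumerate}
\end{corollary}
\begin{proof}
Finite-dimensional spaces have Euclidean norms. If the density of $X$ is at most $|\Gamma|$, then \eqref{eq:norming} can be arranged with $\lambda=1$. On a subspace of $\ell_\infty$ the coordinate functionals will do. This gives (i) and (ii), because weakly compactly generated spaces have Markushevich bases \cite{HMVZ}. For (iii), a quotient map $\ell_1(\Gamma)\to\ell_2(\Gamma)$ is $2$-summing by Grothendieck's theorem, so it extends to every space containing $\ell_1(\Gamma)$ \cite{DJT}. Thus Theorem~\ref{ThA}(ii) applies. The space $\ell_\infty/c_0$ has density $\mathfrak c$, and an independent family of sets spans a copy of $\ell_1(\mathfrak c)$ in it.
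\end{proof}

Clause (iii) extends \cite[Theorem~D]{JK}, with a different norm and a modulus of better order. Note that $\ell_\infty(\Gamma)$, for uncountable $\Gamma$, and $\ell_\infty/c_0$ have no strictly convex renorming \cite{Day,Bourgain}.

The exponential in Theorem~\ref{ThA}(i) cannot be avoided.

\begin{mainth}\label{ThB}
For every equivalent norm $N$ on $c_0$ there is $c>0$ such that
\[
 U_N(d;a)\le d\,e^{-c/a}\qquad(0<a,d\le c).
\]
In particular, no renorming of $c_0$ has an $(S)$-modulus of power type.
\end{mainth}

Nor can ZFC remove the hypothesis on $\Gamma$ from Theorem~\ref{ThA}. The set-theoretic notions in the next statement are recalled in Section~\ref{sec:prelim}.

\begin{mainth}\label{ThC}
Each of the following assumptions yields a Banach space on which no equivalent norm has property~$(S)$:
\begin{enumerate}
\item Ostaszewski's principle $\clubsuit$; the space then has density $\omega_1$;
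\item $\square_\chi$ and $2^\chi=\chi^+$ for some cardinal $\chi$ of uncountable cofinality, which is the case if $0^\sharp$ does not exist;
\item the existence of a subtle cardinal, for example of a measurable one.
\end{enumerate}
\end{mainth}

Thus the general renorming problem has a negative answer in the constructible universe, and also in the presence of a measurable cardinal. We have not obtained a counterexample in ZFC alone. If the axiom below is consistent, there can be no such example of density $\omega_1$.

\begin{corollary}
The statement that every Banach space of density $\omega_1$ can be renormed to have uniform property~$(S)$ is false under $\clubsuit$ and true under Martin's Maximum. The same holds for property~$(S)$.
\end{corollary}
\begin{proof}
Todorcevic \cite{Todorcevic} proved that, under Martin's Maximum, a Banach space of density $\omega_1$ has a quotient with a Schauder basis of length $\omega_1$. Such a basis is a fundamental biorthogonal system. Now apply Theorems~\ref{ThA} and~\ref{ThC}.
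\end{proof}

Let us describe the method. For Theorem~\ref{ThA} we build families of seminorms in which any prescribed member can be made strictly larger than all the others by a small perturbation of any given vector. Adding a small multiple of $g_\gamma^2$ to the square of the $\gamma$th seminorm then produces curvature in a prescribed direction. This last device is borrowed from Deville's lemma on locally uniformly convex renorming \cite[Lemma~VII.1.1]{DGZ}, and our use of geometric weights recalls Day's norm on $c_0$ \cite{Day}. For Theorems~\ref{ThB} and~\ref{ThC} we show that a supporting functional cannot put much mass where the vector is small, since that mass could be moved to a place where the vector is large. Arguments of this kind go back to Day \cite{Day} and James \cite{James}. The space in Theorem~\ref{ThC}(i),(ii) is built from a family of functions that is coherent modulo locally constant functions (see \cite{BLH} for such families). The recursion is modelled on the constructions of Jensen \cite{Jensen} and Ostaszewski \cite{Ostaszewski}.

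\section{Preliminaries}\label{sec:prelim}

All spaces are real. A functional $f$ \emph{supports} a norm $N$ at $y$ if $f\le N$ and $f(y)=N(y)$. If $f_0$ and $f_1$ support $N$ at $y$ and $y+h$, respectively, then
\begin{equation}\label{eq:support}
 f_0(h)\le N(y+h)-N(y)\le f_1(h).
\end{equation}

We use the Josefson--Nissenzweig theorem and Rosenthal's $\ell_1$-theorem \cite{Diestel}, James's non-distortion theorem for $\ell_1$ \cite{James}, and the following two results.
\begin{itemize}
\item (Odell \cite{Odell}.) Every normalised weakly null sequence has a subsequence $(f_n)$ such that $\|\sum_{n\in F}c_nf_n\|\le3\|\sum_nc_nf_n\|$ for all finitely supported $(c_n)$ and all finite $F$ with $|F|\le\min F$.
\item (Hajnal \cite{Hajnal}.) If $\Gamma$ is uncountable and $F(\alpha)\subseteq\Gamma\setminus\{\alpha\}$ is finite for each $\alpha\in\Gamma$, then there is $H\subseteq\Gamma$ with $|H|=|\Gamma|$ and $F(\alpha)\cap H=\varnothing$ for all $\alpha\in H$.
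\end{itemize}

\begin{lemma}\label{lem:sequence}
Let $(\varphi_n)$ be a normalised weak$^*$-null sequence in $X^*$, and let $M\in\N$. There are a normalised weak$^*$-null sequence $(f_n)$ in its linear span and a number $\rho\ge1/(6M)$ such that:
\begin{enumerate}
\item for each $x\in B_X$, fewer than $M$ indices $n$ satisfy $|f_n(x)|>2\rho$;
\item if $t\in[-1,1]^{\N}$ has at most $M$ non-zero coordinates and $\xi>0$, then there is $w\in6B_X$ with $\sup_n|f_n(w)-\rho t_n|\le\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first find a normalised weak$^*$-null sequence $(f_n)$ in the span with
\begin{equation}\label{eq:uncond}
 \Big\|\sum_{n\in F}c_nf_n\Big\|\le3\Big\|\sum_nc_nf_n\Big\|\qquad(|F|\le M,\ (c_n)\in c_{00}).
\end{equation}
By Rosenthal's theorem we may assume that $(\varphi_n)$ is equivalent to the basis of $\ell_1$ or is weakly Cauchy. In the first case James's theorem gives normalised blocks with $\|\sum c_nf_n\|\ge\frac13\sum|c_n|$. They are weak$^*$-null, since their coefficients are bounded in $\ell_1$. In the second case, $\liminf_k\|\varphi_n-\varphi_k\|\ge1$ for every $n$, so suitable normalised differences form a weakly null sequence. Apply Odell's theorem to it and discard the first $M$ terms.

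Define $T\colon X\to c_0$ by $Tx=(f_n(x))$. By the Hahn--Banach theorem, a vector $t\in c_0$ lies in the closure of $T(rB_X)$ if and only if
\begin{equation}\label{eq:HB}
 \Big|\sum_nt_nc_n\Big|\le r\Big\|\sum_nc_nf_n\Big\|\qquad((c_n)\in c_{00}).
\end{equation}
For $|F|=M$ put $r(F)=\sup_{x\in B_X}\min_{n\in F}|f_n(x)|\le1$. By \eqref{eq:uncond} applied to singletons, \eqref{eq:HB} holds for $t=\one_F$ and $r=3M$. Hence $r(F)\ge1/(3M)$. By Ramsey's theorem we may pass to a subsequence, and redefine $T$ accordingly, so that $\rho<r(F)\le2\rho$ for all $M$-element sets $F$ and a fixed $\rho\ge1/(6M)$. This gives (i).

For (ii), take an $M$-element set $F$ containing the support of $t$, and $x\in B_X$ with $|f_n(x)|>\rho$ on $F$. Write $\rho t_n=\mu_nf_n(x)$ for $n\in F$, where $|\mu_n|\le1$. The vector $(\mu_n)$ is a convex combination of sign vectors, so \eqref{eq:uncond} gives
\[
 \Big|\sum_n\rho t_nc_n\Big|\le\Big\|\sum_{n\in F}\mu_nc_nf_n\Big\|\le6\Big\|\sum_nc_nf_n\Big\|.
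\]
Now use \eqref{eq:HB}.
\end{proof}

For set theory we refer to \cite{Jech}. A regular uncountable cardinal $\kappa$ is \emph{subtle} if, for every club $E\subseteq\kappa$ and all sets $B_\delta\subseteq\delta$ $(\delta\in E)$, there are $\gamma<\delta$ in $E$ with $B_\gamma=B_\delta\cap\gamma$.

Clauses (i) and (ii) of Theorem~\ref{ThC} will be used through the following statement about a regular uncountable cardinal $\kappa$.

\medskip\noindent
$(*_\kappa)$ \emph{There are a set $S\subseteq\kappa$ of ordinals of cofinality $\omega$, clubs $C_\delta\subseteq\delta$ for limit $\delta<\kappa$, and cofinal sets $A_\delta\subseteq\delta$ of order type $\omega$ for $\delta\in S$, such that:}
\begin{itemize}
\item[(a)] \emph{if $\gamma<\delta$ is a limit point of $C_\delta$, then $\gamma\notin S$ and $C_\gamma=C_\delta\cap\gamma$;}
\item[(b)] \emph{every unbounded subset of $\kappa$ contains some $A_\delta$.}
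\end{itemize}
\medskip

For $\kappa=\omega_1$ and $S$ the set of all countable limit ordinals, (b) is the principle $\clubsuit$, and (a) holds if every $C_\delta$ has order type $\omega$.

The assumptions of Theorem~\ref{ThC}(ii) give $(*_{\chi^+})$ by a standard argument. The principle $\square_\chi$ provides clubs $C_\delta$ of order type at most $\chi$ with $C_\gamma=C_\delta\cap\gamma$ at limit points $\gamma$. By Fodor's lemma, the order type has a constant value $\xi$ on a stationary set $S$ of ordinals of cofinality $\omega$. Removing the first $\xi+1$ elements from each $C_\delta$ of order type greater than $\xi$ gives (a). Shelah \cite{Shelah} proved that $2^\chi=\chi^+$ implies $\diamondsuit(S)$ for every stationary $S\subseteq\chi^+$ whose members have cofinality different from that of $\chi$. This gives (b). Finally, if $0^\sharp$ does not exist, then $\square_\chi$ and $2^\chi=\chi^+$ hold for every singular strong limit cardinal $\chi$, such as $\beth_{\omega_1}$, by Jensen's covering theorem.

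\section{Proofs}

\subsection{Proof of Theorem~\ref{ThA}}

Note that $\Gamma$ is infinite, by \eqref{eq:norming}.

\begin{definition}
Let $0<a\le1$ and $\delta>0$. An $(a,\delta)$-\emph{selector} on $X$ consists of a finite set $\mathcal C$ and seminorms $p_\gamma^c\le\|\cdot\|$ $(c\in\mathcal C,\ \gamma\in\Gamma)$ with the following property. For all $x\in B_X$ and $\gamma\in\Gamma$ there are $c\in\mathcal C$ and $z\in aB_X$ such that
\[
 p_\gamma^c(x+z)^2\ge p_\beta^c(x+z)^2+|\mathcal C|\,\delta\qquad(\beta\in\Gamma\setminus\{\gamma\}).
\]
\end{definition}

\begin{proposition}\label{prop:norm}
Assume \eqref{eq:norming}, and suppose that $X$ has an $(a_k,\delta_k)$-selector for every $k\ge k_0$, where $k_0\ge1$. Then there is a norm $N$ with $\|\cdot\|\le N\le(1+\eps)\|\cdot\|$ such that
\[
 U_N(d;a)\ge2^{-12}\eps\lambda^2\,2^{-k}\delta_k\,a^2d\qquad(0<d<2,\ 4a_k\le a\le1).
\]
\end{proposition}
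\begin{proof}
Write the $k$th selector as $(p_\gamma^{k,c})$, $c\in\mathcal C_k$, and put $\eta_k=|\mathcal C_k|\delta_k/4$. The definition of a selector forces $\eta_k\le1$. Set
\begin{align*}
 q_{k,c}(x)^2&=\sup_{\gamma\in\Gamma}\big(p_\gamma^{k,c}(x)^2+\eta_kg_\gamma(x)^2\big),\\
 N(x)^2&=\|x\|^2+\eps\sum_{k\ge k_0}\frac{2^{-k}}{|\mathcal C_k|}\sum_{c\in\mathcal C_k}q_{k,c}(x)^2.
\end{align*}
Each $q_{k,c}$ is a seminorm with $q_{k,c}^2\le2\|\cdot\|^2$. Hence $N$ is a norm and $\|\cdot\|\le N\le(1+\eps)\|\cdot\|\le2\|\cdot\|$.

Let $N(x)=N(x')=1$, $h=x-x'$ and $D=N(h)\ge d$. Choose $\gamma$ with $|g_\gamma(h)|\ge\lambda\|h\|/2\ge\lambda D/4$. Let $c$ and $z$ be given by the $k$th selector for $x$ and $\gamma$, and put $y=x+z$. Since $\|y\|\le2$, we have $\eta_kg_\beta(y)^2\le|\mathcal C_k|\delta_k$ for every $\beta$. The supremum defining $q_{k,c}(y)^2$ is therefore attained at $\gamma$. As $(p_\gamma^{k,c})^2$ is convex,
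\[
 q_{k,c}(y+v)^2+q_{k,c}(y-v)^2-2q_{k,c}(y)^2\ge2\eta_kg_\gamma(v)^2\qquad(v\in X).
\]
Put $\tau=a/(2D)$ and $\psi(t)=N(y+th)^2$. The other summands of $N^2$ are convex, and $|g_\gamma(\tau h)|\ge\lambda a/8$. Thus
\begin{equation}\label{eq:second}
 \psi(\tau)+\psi(-\tau)-2\psi(0)\ge2^{-7}\eps\lambda^2\,2^{-k}\delta_k\,a^2.
\end{equation}

For $|t|\le\tau$ we have $N(z+th)\le a$ and $\psi(t-1)=N(x'+z+th)^2$. Consequently,
\[
 |\psi(t)-\psi(t-1)|\le V:=4U_N(x,x';a)\qquad(|t|\le\tau).
\]
By convexity, $\psi(-\tau)-\psi(0)\le\tau(\psi(-\tau-1)-\psi(-\tau))\le\tau V$. If $\tau\ge1$, then likewise $\psi(\tau)-\psi(0)\le\tau V$. If $\tau<1$, then
\[
 \psi(\tau)-\psi(0)\le2V+\psi(\tau-1)-\psi(-1)\le2V+\tau(\psi(0)-\psi(-1))\le3V.
\]
The left-hand side of \eqref{eq:second} is thus at most $4V\max\{1,\tau\}\le32\,U_N(x,x';a)/D$, and the estimate follows.
\end{proof}

The next lemma is the main step in the construction of selectors.

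\begin{lemma}\label{lem:pointer}
Let $(\varphi_n)$ be a normalised weak$^*$-null sequence in $X^*$, let $M\in\N$, and put $\theta=4^{-M}/(6M^2)$. There are a set $\mathcal C$ with $|\mathcal C|\le3^M$ and seminorms $G_n^c\le\frac13\|\cdot\|$ $(c\in\mathcal C,\ n\in\N)$, vanishing on $\bigcap_j\ker\varphi_j$, with the following property. For each $x\in B_X$ there is $c\in\mathcal C$ such that, for all sufficiently large $n$, some $z$ with $\|z\|\le24/M$ satisfies
\[
 G_n^c(x+z)\ge G_{n'}^c(x+z)+\theta\qquad(n'\ne n).
\]
\end{lemma}
\begin{proof}
Take $(f_n)$ and $\rho$ from Lemma~\ref{lem:sequence}, and split $(f_n)$ into $M$ disjoint subsequences $(f_j^b)_{j\in\N}$, $1\le b\le M$. Let $\mathcal C$ consist of all pairs $c=(b,\Lambda)$, where $1\le b\le M$ and
\[
 \Lambda=\{L_1>\dots>L_r\}\subseteq\{1,\dots,M\},\qquad L_r=1.
\]
Then $|\mathcal C|=M2^{M-1}\le3^M$. With the weights $w_k=4^{L_k-M-1}$, whose sum is at most $1/3$, define
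\[
 G_n^c(u)=\max_{j_1<\dots<j_r=n}\ \sum_{k=1}^rw_k|f_{j_k}^b(u)|,
\]
and put $G_n^c=0$ if $n<r$.

Fix $x\in B_X$. By Lemma~\ref{lem:sequence}(i), there is $b$ such that $|f_j^b(x)|\le2\rho$ for all $j$. Put $s=2\rho/M$ and define the \emph{level} of $j$ by
\[
 L(j)=\max\{1,\lceil|f_j^b(x)|/s\rceil\}\in\{1,\dots,M\}.
\]
All but finitely many levels equal $1$. Let $i_1<\dots<i_{r-1}$ list those $j$ for which $L(j)\ge2$ and $L(j')<L(j)$ for all $j'>j$; the list may be empty. Put $i_0=0$, take any $n>i_{r-1}$, and put $i_r=n$. The numbers $L_k=L(i_k)$ decrease strictly to $L_r=1$, and
\begin{equation}\label{eq:levels}
 L(j)\le L_k\qquad(j>i_{k-1},\ 1\le k\le r).
\end{equation}
Indeed, if the largest level occurring after $i_{k-1}$ is at least $2$, then its last occurrence is the next member of the list. Let $c=(b,\{L_1,\dots,L_r\})$. This pair does not depend on $n$.

Define $v_{i_k}=(L_k+1)s$ for $1\le k\le r$, and $v_j=|f_j^b(x)|$ for all other $j$. Thus $r\le M$ of the numbers $|f_j^b(x)|$ have been increased, each by at most $2s=4\rho/M$. By Lemma~\ref{lem:sequence}(ii), there are vectors $z$ with $\|z\|\le24/M$ for which
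\begin{equation}\label{eq:approx}
 \sup_j\big||f_j^b(x+z)|-v_j\big|\quad\text{is as small as we please.}
\end{equation}
From \eqref{eq:levels}, and since $L_l+1\le L_k$ for $l>k$, we get
\[
 v_j\le L_ks\qquad(j>i_{k-1},\ j\ne i_k).
\]
Let $j_1<\dots<j_r$ be a tuple different from $(i_1,\dots,i_r)$, and let $k$ be the first index with $j_k\ne i_k$. Then $j_l>i_{k-1}$ for all $l\ge k$. Hence $v_{j_k}\le L_ks$, and $v_{j_l}\le(L_k+1)s$ for $l>k$. It follows that
\begin{align*}
 \sum_{l=1}^rw_l(v_{i_l}-v_{j_l})
 &\ge w_ks-\sum_{l>k}w_l(L_k-L_l)s\\
 &\ge w_ks\Big(1-\sum_{m\ge1}m4^{-m}\Big)\ge\tfrac59\,4^{-M}s.
\end{align*}
Also $\sum_lw_lv_{i_l}\ge2\cdot4^{-M}s$, which covers the indices $n'<r$. Since $\theta\le\frac12\,4^{-M}s$, the conclusion follows from \eqref{eq:approx}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThA}(i)]
Let $M\ge200$, and let $\theta$ be as in Lemma~\ref{lem:pointer}. We shall construct a $(200/M,75^{-M})$-selector. Since $|\mathcal C|\le3^M$ and $\theta/(2M)\ge5^{-M}$, it is enough to obtain
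\begin{equation}\label{eq:gap}
 p_\gamma^c(x+z)\ge p_\beta^c(x+z)+\frac{\theta}{2M}\qquad(\beta\ne\gamma)
\end{equation}
in place of the inequality in the definition.

\smallskip\noindent\emph{Case 1: $\Gamma$ is countable.}
Apply Lemma~\ref{lem:pointer} to a sequence given by the Josefson--Nissenzweig theorem. Partition $\N$ into infinite sets $I_\gamma$ $(\gamma\in\Gamma)$ and put $p_\gamma^c=\sup_{n\in I_\gamma}G_n^c$. Given $x$ and $\gamma$, any sufficiently large $n\in I_\gamma$ yields \eqref{eq:gap}.

\smallskip\noindent\emph{Case 2: $\Gamma$ is uncountable.}
Let $(y_\alpha,y_\alpha^*)_{\alpha\in\Gamma}$ be a fundamental biorthogonal system in a quotient $Y$ of $X$, where $Y$ carries the quotient norm and $\|y_\alpha^*\|=1$. By density, $(y_\alpha^*(y))\in c_0(\Gamma)$ for every $y\in Y$. For each $\alpha$ choose a finite linear combination $v_\alpha$ of the vectors $y_\beta$ with $y_\alpha^*(v_\alpha)=1$ and $\|v_\alpha\|<2$. By Hajnal's theorem, the system $(v_\alpha,y_\alpha^*)$ is biorthogonal on an index set of cardinality $|\Gamma|$. Lifting to $X$ and relabelling, we obtain a biorthogonal system $(u_\alpha,\varphi_\alpha)$, indexed by $\N\sqcup(\N\times\Gamma)$, such that
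\[
 \|u_\alpha\|\le2,\qquad\|\varphi_\alpha\|=1,\qquad(\varphi_\alpha(x))_\alpha\in c_0\big(\N\sqcup(\N\times\Gamma)\big)\quad(x\in X).
\]
Apply Lemma~\ref{lem:pointer} to $(\varphi_n)_{n\in\N}$ and put
\[
 p_\gamma^c(u)=\sup_n\Big(G_n^c(u)+\frac\theta2|\varphi_{n,\gamma}(u)|\Big)\le\|u\|.
\]
Given $x\in B_X$ and $\gamma$, choose $c$, $n$ and $z_0$ as in the lemma, with $n$ so large that $\sup_\beta|\varphi_{n,\beta}(x)|\le1/M$. Put $z=z_0+(51/M)u_{n,\gamma}$ and $y=x+z$. Then $\|z\|\le200/M$, $\|y\|\le2$, and
\[
 |\varphi_{n,\gamma}(y)|\ge26/M,\qquad|\varphi_{n,\beta}(y)|\le25/M\quad(\beta\ne\gamma).
\]
All the seminorms $G_{n'}^c$ vanish at $u_{n,\gamma}$. So for $n'\ne n$ and every $\beta$,
\[
 G_{n'}^c(y)+\frac\theta2|\varphi_{n',\beta}(y)|\le G_{n'}^c(y)+\theta\le G_n^c(y).
\]
Hence $p_\gamma^c(y)\ge G_n^c(y)+13\theta/M$, whereas $p_\beta^c(y)\le G_n^c(y)+25\theta/(2M)$ for $\beta\ne\gamma$. This is \eqref{eq:gap}.

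\smallskip
Now apply Proposition~\ref{prop:norm} to these selectors. For $0<a\le1$ take $k=M=\lceil800/a\rceil\le801/a$. We obtain
\[
 U_N(d;a)\ge2^{-12}\eps\lambda^2\,150^{-801/a}a^2d\ge\eps\lambda^2\,d\,e^{-4100/a}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThA}(ii)]
Let $Q\colon X\to\ell_2(\Gamma)$ be a surjection with $\|Q\|\le1$. Choose $R\ge1$ so that every $u$ has a preimage of norm at most $R\|u\|$, and fix $0<b\le1/(3R)$. Let $D$ be a dense subset of the unit sphere of $\ell_2(\Gamma)$, of cardinality $|\Gamma|$, consisting of finitely supported vectors. Well-order $\Gamma\times D$ in type $|\Gamma|$ and recursively put
\[
 v_{\gamma,u}=\sqrt{1-b^2}\,u+be_\alpha,
\]
where $\alpha$ lies outside the supports of $u$ and of all the vectors chosen earlier. These are unit vectors, $\|v_{\gamma,u}-u\|\le\sqrt2\,b$, and the inner product of any two of them has modulus at most $\sqrt{1-b^2}$. Define $p_\gamma(x)=\sup_{u\in D}|\langle Qx,v_{\gamma,u}\rangle|$.

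Given $x\in B_X$ and $\gamma$, write $Qx=ru_0$ with $0\le r\le1$ and $\|u_0\|=1$. Choose $v=v_{\gamma,u}$ with $\|v-u_0\|\le2b$. There is $z$ with $\|z\|\le3Rb$ and $Q(x+z)=(r+b)v$. For $\beta\ne\gamma$ we then have
\[
 p_\gamma(x+z)^2-p_\beta(x+z)^2\ge(r+b)^2b^2\ge b^4.
\]
So $(p_\gamma)$ is a $(3Rb,b^4)$-selector with $|\mathcal C|=1$. Apply Proposition~\ref{prop:norm} to the selectors with $b=2^{-k}\le1/(3R)$. Given $a\le1$, the least $k$ with $12R\,2^{-k}\le a$ satisfies $2^{-k}\ge a/(24R)$. This gives $U_N(d;a)\ge c\,d\,a^7$.
\end{proof}

\subsection{Proof of Theorem~\ref{ThB}}

After rescaling, $\|\cdot\|_\infty\le N\le L\|\cdot\|_\infty$ for some $L\ge1$. Let $K\subseteq LB_{\ell_1}$ be the dual unit ball of $N$. For $f\in\ell_1$ and $A\subseteq\N$ write $\|f\|_A=\sum_{n\in A}|f(n)|$.

\begin{lemma}\label{lem:step}
For $p\in\N$ and $\eps>0$ there are integers $p<q<p'$ and a vector $w\in B_{c_0}$, supported in $(p,p']$, with the following property. Suppose that $0<b\le\alpha\le1$, $\|y\|_\infty\le2$ and $|y-\alpha w|\le b$ on $(p,p']$. If $f$ supports $N$ at $y$ and $\|f\|_{(p,q]}\le\eps$, then
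\[
 f(y\one_{(p,\infty)})\ge(\alpha-b)\|f\|_{(p,\infty)}-9\eps.
\]
\end{lemma}
\begin{proof}
Put $\pi(f)=(f(1),\dots,f(p),\|f\|_{(p,\infty)})\in\ell_1^{p+1}$ and $K_q=\{f\in K:\|f\|_{(p,q]}\le\eps\}$. Partition the bounded set $\pi(K)$ into finitely many cells of diameter at most $\eps$. The sets $K_q$ decrease, so there is $q>p$ such that every cell meeting $\pi(K_q)$ meets $\pi(K_{q'})$ for all $q'>q$. Call these cells $Q_1,\dots,Q_r$. Starting from $q_0=q$, choose successively $f_i\in K_{q_{i-1}}$ and $q_i>q_{i-1}$ with $\pi(f_i)\in Q_i$ and $\|f_i\|_{(q_i,\infty)}\le\eps$. Put $p'=q_r$. Let $w=\operatorname{sign}f_i$ on $(q_{i-1},q_i]$, and $w=0$ elsewhere.

If $f$ and $y$ are as in the statement, then $\pi(f)\in Q_i$ for some $i$. In particular, $\|f_i\|_{(q_{i-1},q_i]}\ge\|f\|_{(p,\infty)}-3\eps$. Splitting $f_i(y)$ over $[1,p]$, $(q_{i-1},q_i]$ and the remaining coordinates, we get
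\[
 f_i(y)\ge\big(f(y\one_{[1,p]})-2\eps\big)+\big((\alpha-b)\|f\|_{(p,\infty)}-3\eps\big)-4\eps.
\]
It remains to note that $f_i(y)\le N(y)=f(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThB}]
Let $a\le1/(16L)$ and $d\le1/(4L)$. Put
\[
 J=\Big\lfloor\frac1{8La}\Big\rfloor\ge2,\qquad b=\frac1{8J},\qquad\eps=\frac{2^{-J}L}{36J},\qquad\alpha_j=1-4bj.
\]
Starting from $p=P_0=1$, apply Lemma~\ref{lem:step} repeatedly, each $p'$ being the next $p$. Arrange the steps in $J$ groups of $\lceil L/\eps\rceil$ consecutive steps. Let the $j$th group occupy $(P_{j-1},P_j]$, and let $W_j$ be the sum of its vectors $w$. Put $x=e_1+\sum_{j=1}^J\alpha_jW_j$ and $n=P_J+1$.

Let $f$ support $N$ at $y=x+u+te_n$, where $\|u\|_\infty\le b$ and $0\le t\le1/4$. Put $m_j=\|f\|_{(P_j,\infty)}$ and fix $1\le j\le J$. Since $\|f\|_1\le L$, some step of the $j$th group has $\|f\|_{(p,q]}\le\eps$. For this step put $A=\|f\|_{(p,P_j]}\le m_{j-1}-m_j$. We have $|y|\le\alpha_j+b$ on $(p,P_j]$. Beyond $P_j$ we have $|y|\le\alpha_j-3b$, because $t\le1/4\le\alpha_J-4b$. Lemma~\ref{lem:step} therefore gives
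\[
 (\alpha_j-b)(A+m_j)-9\eps\le(\alpha_j+b)A+(\alpha_j-3b)m_j.
\]
Thus $m_j\le A+36J\eps$, and so $m_j\le m_{j-1}/2+18J\eps$. By induction,
\[
 |f(n)|\le m_J\le2^{-J}L+36J\eps=2^{1-J}L=:\sigma.
\]
By \eqref{eq:support},
\begin{equation}\label{eq:almostflat}
 |N(x+u+te_n)-N(x+u)|\le\sigma t\qquad(\|u\|_\infty\le b,\ 0\le t\le1/4).
\end{equation}

Take $t=Ld$. The numbers $\nu=N(x)$ and $\nu'=N(x+te_n)$ lie in $[1,L]$ and differ by at most $\sigma t$. The unit vectors $x'=x/\nu$ and $y'=(x+te_n)/\nu'$ satisfy
\[
 N(x'-y')\ge t/\nu'\ge d,\qquad N\big(y'-(x+te_n)/\nu\big)\le\sigma t.
\]
If $N(z)\le a$, then $\|\nu z\|_\infty\le La\le b$. So \eqref{eq:almostflat} yields
\[
 U_N(d;a)\le U_N(x',y';a)\le2\sigma t\le8L^2\,d\,2^{-1/(8La)}.
\]
This proves the theorem for a sufficiently small $c=c(L)$.
\end{proof}

\subsection{Proof of Theorem~\ref{ThC}}

Both examples are subspaces of $\ell_\infty(\kappa)$, and $\|\cdot\|$ denotes the supremum norm. We use the following criterion.

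\begin{lemma}\label{lem:flat}
Let $N$ be an equivalent norm on $X$, and let $\|x\|=\|h\|=1$. Suppose that $f(h)=0$ whenever $f$ supports $N$ at a point $y$ with $\|y-x\|\le1/4$. Then $N$ fails property~$(S)$.
\end{lemma}
\begin{proof}
By \eqref{eq:support}, $N(x+h/8+u)=N(x+u)$ whenever $\|u\|\le1/8$. Hence $x/N(x)$ and $(x+h/8)/N(x)$ are distinct unit vectors that no small perturbation distinguishes.
\end{proof}

A \emph{pattern} is a function from a non-empty finite subset of $\kappa$ into $\{-1,1\}$. It is \emph{above} $\beta$ if its domain misses $[0,\beta]$. A family of patterns is \emph{unbounded} if it has a member above every $\beta<\kappa$. Ordinals carry the order topology.

\begin{lemma}\label{lem:signs}
Assume $(*_\kappa)$. There are functions $\sigma_\delta\colon[0,\delta]\to\{-1,1\}$ $(\delta<\kappa)$ such that:
\begin{enumerate}
\item $\sigma_\delta\sigma_\gamma$ is continuous on $[0,\gamma]$ whenever $\gamma<\delta$;
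\item for every unbounded family $\mathcal A$ of patterns there is $\gamma<\kappa$ such that each $\sigma_\delta$ with $\delta\ge\gamma$ extends a member of $\mathcal A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Enumerate the patterns without repetition as $(s_\xi)_{\xi<\kappa}$, and put $D_\xi=\{\xi\}\cup\operatorname{dom}s_\xi$. Call $\delta\in S$ \emph{active} if $A_\delta=\{\xi_0<\xi_1<\cdots\}$ satisfies $\max D_{\xi_n}<\min D_{\xi_{n+1}}$ for all $n$. In that case the domains of the patterns $s_{\xi_n}$ are successive subsets of $\delta$ whose union is cofinal in $\delta$.

We define $\sigma_\delta$ recursively, always with $\sigma_\delta(\delta)=1$. To secure (i), it suffices to check that $\sigma_\delta\sigma_\beta$ is constant near $\beta$ for every limit $\beta<\delta$. At a successor stage, $\sigma_{\delta+1}$ extends $\sigma_\delta$.

If $\delta$ is active, put $\gamma_n=\max\operatorname{dom}s_{\xi_n}$. The clopen intervals $I_0=[0,\gamma_0]$ and $I_n=(\gamma_{n-1},\gamma_n]$ partition $[0,\delta)$. On $I_n$ let $\sigma_\delta$ be the product of $\sigma_{\gamma_n}$ and a continuous sign function, chosen so that $\sigma_\delta$ extends $(-1)^ns_{\xi_n}$. This preserves (i).

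For any other limit $\delta$ and $\alpha<\delta$, put $\sigma_\delta(\alpha)=1$ if $\alpha$ is a limit point of $C_\delta$. Otherwise put $\sigma_\delta(\alpha)=\sigma_{c(\alpha)}(\alpha)$, where $c(\alpha)$ is the least element of $C_\delta$ that is at least $\alpha$. Let $\beta<\delta$ be a limit ordinal. If $\beta$ is a limit point of $C_\delta$, then by (a) the function $\sigma_\beta$ was defined by the same rule from $C_\delta\cap\beta$, so $\sigma_\delta=\sigma_\beta$ on $[0,\beta]$. If not, then $\sigma_\delta=\sigma_{c(\beta)}$ near $\beta$. Again (i) is preserved.

Let $\mathcal A$ be unbounded. As $\kappa$ is regular, there is an unbounded set $A\subseteq\kappa$ such that $s_\xi\in\mathcal A$ for $\xi\in A$, and $\max D_\xi<\min D_{\xi'}$ for $\xi<\xi'$ in $A$. By (b), $A_\gamma\subseteq A$ for some $\gamma\in S$, and this $\gamma$ is active. Write $A_\gamma=\{\xi_0<\xi_1<\cdots\}$. If $\delta\ge\gamma$, then $\sigma_\delta\sigma_\gamma$ is constant near $\gamma$. So $\sigma_\delta$ extends $s_{\xi_n}$ for all large even $n$ or for all large odd $n$.
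\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThC}(i) and (ii)]
By Section~\ref{sec:prelim} we may assume $(*_\kappa)$, with $\kappa=\omega_1$ in case (i). Let $X$ consist of the functions $x\colon\kappa\to\mathbb R$ of bounded support such that $\sigma_\delta x$ is continuous on $[0,\delta]$ for every $\delta<\kappa$. By Lemma~\ref{lem:signs}(i), multiplication by $\sigma_\delta$ identifies the subspace of functions supported in $[0,\delta]$ with $C[0,\delta]$. Hence $X$ is a closed subspace of $\ell_\infty(\kappa)$ of density $\kappa$. Each functional on $C[0,\delta]$ is given by a unique element of $\ell_1([0,\delta])$, so $X^*=\ell_1(\kappa)$.

Let $N$ be an equivalent norm on $X$, with dual unit ball $K\subseteq\ell_1(\kappa)$. For a finitely supported $r\colon\kappa\to\mathbb Q$ and positive rationals $\mu,\eps$, let $\mathcal A(r,\mu,\eps)$ be the family of sign patterns of those finitely supported $g$ for which
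\[
 \|g\|_1\ge\mu\quad\text{and}\quad\operatorname{dist}_{\ell_1}(r+g,K)<\eps.
\]
For a given $\beta<\kappa$, fewer than $\kappa$ triples $(r,\mu,\eps)$ have $r$ supported in $[0,\beta]$. By regularity and Lemma~\ref{lem:signs}(ii), there is $F(\beta)<\kappa$ such that, for each of these triples:
\begin{itemize}
\item if $\mathcal A(r,\mu,\eps)$ is not unbounded, then it has no member above $F(\beta)$;
\item if it is unbounded, then each $\sigma_\delta$ with $\delta\ge F(\beta)$ extends one of its members lying above $\beta$.
\end{itemize}
Fix a limit ordinal $\delta<\kappa$ with $F(\beta)<\delta$ for all $\beta<\delta$. Let $x\in X$ be $\sigma_\delta$ extended by zero, and let $h=\one_{\{\delta+1\}}\in X$.

Suppose that $f$ supports $N$ at $y$, where $\|y-x\|\le1/4$. By Lemma~\ref{lem:flat}, it is enough to show that $m:=\sum_{\alpha>\delta}|f(\alpha)|$ is zero. Assume that $m>0$. Put $m_0=m+|f(\delta)|$ and $v=\sigma_\delta(\delta)y(\delta)\ge3/4$, and take a rational $0<\eps<\min\{m,3/4\}$. Choose $\beta<\delta$ and a finitely supported rational $r$, supported in $[0,\beta]$, such that
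\[
 \|f\one_{[0,\delta)}-r\|_1<\eps/2\quad\text{and}\quad\sigma_\delta y\ge v-\eps\ \text{ on }(\beta,\delta].
\]
Choose also a finitely supported $g$, supported in $[\delta,\kappa)$, with $\|f\one_{[\delta,\kappa)}-g\|_1<\eps/2$, and a rational $\mu$ with $m_0-\eps<\mu\le\|g\|_1$.

The sign pattern of $g$ belongs to $\mathcal A(r,\mu,\eps)$ and lies above $F(\beta)$, so this family is unbounded. Consequently, there is $g'$ supported in $(\beta,\delta]$, whose signs agree with $\sigma_\delta$, such that $\|g'\|_1\ge\mu$ and $r+g'$ is within $\eps$ of $K$. Since $\|y\|\le2$,
\[
 N(y)\ge r(y)+g'(y)-2\eps\ge r(y)+(v-\eps)(m_0-\eps)-2\eps.
\]
On the other hand, $|y|\le1/4$ beyond $\delta$, so
\[
 N(y)=f(y)\le r(y)+\eps+v|f(\delta)|+m/4.
\]
Cancelling $r(y)$ and letting $\eps\to0$ gives $vm\le m/4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThC}(iii)]
Let $\kappa$ be subtle, and let $X$ be the space of all bounded functions on $\kappa$ with bounded support. For $f\in X^*$ and $A\subseteq\kappa$ put $f_A(y)=f(y\one_A)$. Then $\|f\|=\|f_A\|+\|f_{\kappa\setminus A}\|$ and $\|f\|=\sup_{\beta<\kappa}\|f_{[0,\beta)}\|$. The supremum is attained, because $\kappa$ has uncountable cofinality. Hence $f_{[\beta,\kappa)}=0$ for some $\beta<\kappa$.

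Suppose that an equivalent norm $N$ on $X$ has property~$(S)$. We construct a continuous strictly increasing sequence $(\delta_i)_{i<\kappa}$ in $\kappa$ and a function $x\colon\kappa\to[-1,1]$, starting with $\delta_0=1$ and $x(0)=1$. Once $x$ is defined below $\delta_i$, put $x_i=x\one_{[0,\delta_i)}$. By Lemma~\ref{lem:flat} with $h=\one_{\{\delta_i\}}$, there are $y_i\in X$ with $\|y_i-x_i\|\le1/4$ and a functional $f_i$ supporting $N$ at $y_i$ such that
\[
 m_i:=\|(f_i)_{[\delta_i,\kappa)}\|>0.
\]
Choose $\delta_{i+1}>\delta_i$ with $(f_i)_{[\delta_{i+1},\kappa)}=0$, and define $x$ on $[\delta_i,\delta_{i+1})$ so that $f_i(x\one_{[\delta_i,\delta_{i+1})})\ge3m_i/4$.

The ordinals $\delta_i$ satisfying $\omega\cdot\delta_i=\delta_i$ form a club. For each of them, consider the sequence of $\delta_i$ real numbers consisting of $N(y_i)$ followed by $y_i(\alpha)$, $\alpha<\delta_i$. Code it by a subset of $\delta_i$, using a fixed coding of reals by subsets of $\omega$ and putting the $\alpha$th term in the $\alpha$th block of length $\omega$. Subtlety gives $i<j$ such that $N(y_i)=N(y_j)$ and $y_i=y_j$ below $\delta_i$. However,
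\[
 f_i(y_i\one_{[\delta_i,\kappa)})\le m_i/4,\qquad f_i(y_j\one_{[\delta_i,\kappa)})\ge3m_i/4-m_i/4=m_i/2.
\]
Therefore $N(y_j)\ge f_i(y_j)\ge f_i(y_i)+m_i/4>N(y_i)$, a contradiction.
\end{proof}

\section{Open problems}

The results above leave the following questions unanswered.
\begin{enumerate}
\item Is there, in ZFC alone, a Banach space with no equivalent norm having uniform property~$(S)$? By Theorem~\ref{ThC}, a model without such a space would contain $0^\sharp$ but no subtle cardinal.
\item Which separable spaces have a renorming whose $(S)$-modulus is of power type? Spaces with $\ell_2$ as a quotient do, and $c_0$ does not.
\item What is the best exponent of $a$ in Theorem~\ref{ThA}(ii)?
\end{enumerate}

\end{document}
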